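# Zeros of high-order randomized derivatives: the $o(n)$ threshold and a minimax formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galligo, Najnudel and Vu proved, under a moment condition, that $o(n/\log n)$ randomized derivatives preserve the limiting zero distribution of polynomials of degree $n$. They conjectured that the same holds for $o(n)$ derivatives. We prove this for both of their operators, without the moment condition, and show that the range is optimal. We then treat derivatives of order $tn$. If the first derivative is randomized and the others are ordinary, the zeros have an almost sure limit for every initial distribution on $\mathbb C$, given by a minimax formula. We obtain the same limit for ordinary derivatives of polynomials with i.i.d. zeros of arbitrary law.

## 1. Introduction

Let $P$ be a polynomial with zeros $Z_1,\dots,Z_N$, and put $\nu(P)=\frac1N\sum_k\delta_{Z_k}$. Let $\gamma_1,\gamma_2,\dots$ be i.i.d. positive random variables such that, for some $C_0$ and $\alpha\in(0,1]$,
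$$\mathbb E\gamma_1=1,\qquad \mathbb E\gamma_1^3<\infty,\qquad \mathbb P(\gamma_1\in I)\le C_0|I|^\alpha\quad\text{for all intervals }I.$$
After rescaling, this includes the Gamma$(\beta/2)$ weights of [GNV] for every $\beta\in(0,\infty)$. With $\rho_k=\gamma_k/(\gamma_1+\dots+\gamma_N)$, the *randomized derivative* and its *circular variant* are
$$\mathcal RP(z)=P(z)\sum_{k=1}^N\frac{\rho_k}{z-Z_k},\qquad \mathcal CP(z)=P(z)\sum_{k=1}^N\rho_k\frac{z+Z_k}{z-Z_k}.$$
Iterates use fresh independent weights at each step. Throughout, $\mu$ is a probability measure on $\mathbb C$, convergence of measures is weak, and $D(a,r)$ is a closed disc.

### Previous results

**Randomized derivatives.** Suppose $\deg P_n=n$ and $\nu(P_n)\to\mu$. Galligo, Najnudel and Vu [GNV] proved that $\nu(\mathcal R^{m_n}P_n)\to\mu$ and $\nu(\mathcal C^{m_n}P_n)\to\mu$ almost surely if $m_n=o(n/\log n)$. They assume that the expected smallest modulus of a zero is polynomially bounded along the iteration. In their last section they conjecture that $m_n=o(n)$ suffices, and ask for a connection with ordinary derivatives. For real zeros, the regime $m_n\sim tn$ is treated in [GN].

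**Ordinary derivatives, i.i.d. zeros.** Kabluchko [K] showed that one derivative preserves $\mu$. Angst, Nguyen and Poly [ANP] reached $o(n/\log n)$ derivatives for a large class of $\mu$, and Zhu [Z] reached $o(n)$ for all $\mu$. Jalowy [J] gave a rate for bounded, compactly supported densities. These results do not extend to arbitrary zeros, as $z^n-1$ shows.

For $m_n\sim tn$, the real case is known (see [HK]), and the rotationally invariant case was conjectured in [HK]. O'Rourke [O] proved that conjecture in probability under a logarithmic moment condition. Jalowy [J] proved it almost surely under a stronger moment condition. He also treated some non-symmetric $\mu$, under a uniqueness hypothesis for a self-consistent equation. O'Rourke asks whether the moment condition can be removed, and expects a limit to exist without rotational invariance.

### New results

**Theorem 1.** *Let $\deg P_n=n$, $\nu(P_n)\to\mu$ and $m_n=o(n)$. Then almost surely*
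$$\nu(\mathcal R^{m_n}P_n)\to\mu\qquad\text{and}\qquad\nu(\mathcal C^{m_n}P_n)\to\mu .$$
*Moreover, let $P$ have degree $n$ and at least $n/2$ zeros in $D(0,R)$. Let $1\le m\le n/2$ and $x>0$. With probability at least $1-e^{-x}$, every $\varphi\in C^2$ supported in $D(0,R)$ satisfies*
$$\Big|\int\varphi\,d\nu(\mathcal R^mP)-\int\varphi\,d\nu(P)\Big|\le K\big(\|\varphi\|_\infty+\|\Delta\varphi\|_\infty\big)\frac{m\log(en/m)+x}{n},\tag{1}$$
*where $K$ depends only on $R$ and the law of $\gamma_1$.*

The $P_n$ here are deterministic. Random sequences independent of the weights are covered by conditioning. The range $o(n)$ cannot be enlarged:

**Proposition 2.** *Let $\deg P_n=n$ and $\nu(P_n)\to\mu$, and suppose the zeros are uniformly bounded.*

1. *If $\mu$ is not a point mass, $m_n<n$, and $\nu(\mathcal R^{m_n}P_n)\to\mu$ in probability, then $m_n=o(n)$.*
2. *If $\int z\,d\mu\ne0$ and $\nu(\mathcal C^{m_n}P_n)\to\mu$ in probability, then $m_n=o(n)$.*

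To go beyond this range, define for $0<t<1$
$$U(y)=\int\log\frac{|y-x|}{1+|x|}\,d\mu(x),\qquad V_t(z)=\inf_\Gamma\ \max_{y\in\Gamma}\ \big(U(y)-t\log|y-z|\big).\tag{2}$$
The infimum is over closed polygonal curves $\Gamma\subset\mathbb C\setminus\{z\}$ with nonzero winding number about $z$.

**Theorem 3.** *Let $\mu$ be any probability measure on $\mathbb C$, and let $m_n/n\to t\in(0,1)$. Then $V_t$ is locally integrable, and*
$$\mu_t=\frac{\Delta V_t}{2\pi(1-t)}$$
*is a probability measure. Moreover:*

*(a) If $\deg P_n=n$, $\nu(P_n)\to\mu$ and $1\le q_n=o(n)$, then $\nu\big((\mathcal R^{q_n}P_n)^{(m_n-q_n)}\big)\to\mu_t$ almost surely.*

*(b) If $X_1,X_2,\dots$ are i.i.d. with law $\mu$ and $P_n(z)=\prod_{k\le n}(z-X_k)$, then $\nu(P_n^{(m_n)})\to\mu_t$ almost surely.*

Thus one randomized derivative makes any sequence of polynomials behave, under further differentiation, like polynomials with i.i.d. zeros. Part (b) removes both the moment and the symmetry assumptions of [O], and gives almost sure convergence.

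For rotationally invariant $\mu$, formula (2) becomes
$$V_t(z)=\inf_{r>|z|}\big(U(r)-t\log(r-|z|)\big).$$
Indeed, the circles $|y|=r$ give one inequality. The other holds because every $\Gamma$ meets the ray from $z$ pointing away from the origin. Up to an additive constant, this is the function found in [O].

We do not determine the limit when all of the $m_n\sim tn$ derivatives are randomized.

### Method

The proof in [GNV] loses a factor $n^{O(1)}$ at every step. A martingale argument lets us pay this price only once, and a constant at each later step. What remains is a deterministic lower bound for high derivatives of the polynomials $P/(z-Z_k)$. We get it from the exact identity (3).

The use of potentials with anti-concentration goes back to [K]. Subharmonic compactness and blocks of consecutive derivatives also appear in [Z], and removal of a single zero appears in [J]. Saddle points of $U(y)-t\log|y-z|$ are used in [BHS] for powers of a fixed polynomial. Our use of (3) along a path dual to the Cauchy contour is related to the intersection pairing in [B].

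## 2. Estimates for the random weights

We use the convention $0^{-s}=\infty$. Constants $C$ may change from line to line.

**Lemma 4.** *There are $s>0$ and $C$, depending only on the law of $\gamma_1$, such that for all $N$ and all $a\in\mathbb C^N$,*
$$\mathbb E\Big|\sum_k\rho_ka_k\Big|^{-s}\le C\,(A/N)^{-s},\qquad A=\max\Big(\Big|\sum_ka_k\Big|,\ \max_k|a_k|\Big).$$

*Proof.* Assume $A>0$ and put $L=\sum_k a_k\gamma_k$. We first show that $\mathbb P(|L|\le\varepsilon A)\le C\varepsilon^{\alpha/4}$ for $\varepsilon\le1/2$.

Multiply $a$ by a complex constant so that the sum or entry attaining $A$ equals $1$. Replacing each $a_k$ by its real part keeps $A=1$ and does not increase $|L|$. So we may assume that $a$ is real and $A=1$.

Let $\sigma^2=\sum a_k^2$. For $0<\eta<1$ we have
$$\mathbb P(|L|\le\eta\sigma)\le C\eta^{\alpha/2}.$$
If some $|a_k|\ge\sqrt\eta\,\sigma$, this follows by conditioning on the other weights. Otherwise the Berry–Esseen theorem bounds the probability by $C\eta+C\sum|a_k|^3/\sigma^3\le C\sqrt\eta$.

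If $\sigma\ge\sqrt\varepsilon$, take $\eta=\sqrt\varepsilon$. If $\sigma<\sqrt\varepsilon$, then $\max|a_k|<1$, so $|\mathbb EL|=1$, and Chebyshev's inequality gives $\mathbb P(|L|\le\varepsilon)\le C\varepsilon$. This proves the claimed bound.

With $s=\alpha/16$ it follows that $\mathbb E|L|^{-2s}\le CA^{-2s}$. Since $\mathbb E(\sum\gamma_k)^{2s}\le N^{2s}$, the Cauchy–Schwarz inequality finishes the proof. ∎

Let $\mathcal A$ be $\mathcal R$ or $\mathcal C$. Write $\mathcal AP=\sum_k\rho_kP^{[k]}$, where $P^{[k]}$ is $P/(z-Z_k)$ or $P\cdot(z+Z_k)/(z-Z_k)$ respectively. For $P$ of degree $N$ put
$$TP=\frac1N\sum_kP^{[k]}=\begin{cases}P'/N,&\mathcal A=\mathcal R,\\[2pt] \frac2N zP'-P,&\mathcal A=\mathcal C.\end{cases}$$
On polynomials of a given degree, $T$ and its iterates are restrictions of linear maps.

**Lemma 5.** *Let $\deg P=n$ and $m\ge1$, with $m<n$ if $\mathcal A=\mathcal R$. For every $z$,*
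$$\mathbb E|\mathcal A^mP(z)|^{-s}\le C^m\Big(\frac1n\max_k|T^{m-1}P^{[k]}(z)|\Big)^{-s}.$$

*Proof.* Put $Y_j=(T^{m-j}\mathcal A^jP)(z)$, so that $Y_m=\mathcal A^mP(z)$. Given the first $j$ steps, linearity gives $Y_{j+1}=\sum_k\rho_ka_k$ with fresh weights, where
$$a_k=T^{m-j-1}(\mathcal A^jP)^{[k]}(z).$$
The arithmetic mean of the $a_k$ is $Y_j$. Hence Lemma 4 gives $\mathbb E|Y_{j+1}|^{-s}\le C\,\mathbb E|Y_j|^{-s}$. Use this for $1\le j<m$. For $j=0$, use Lemma 4 with $A\ge\max_k|a_k|$ instead. ∎

**Lemma 6.** *For all values of the weights, $\int_{D(0,R)}\log^+|\mathcal A^mP/P|\,d^2z\le C_Rm$.*

*Proof.* By subadditivity of $\log^+$ on products, it suffices to take $m=1$. The integrals over $D(0,R)$ of $1/|z-Z|$ and of $|z+Z|/|z-Z|\le1+2R/|z-Z|$ are bounded uniformly in $Z$. Now use $\log^+u\le u$ and $\sum\rho_k=1$. ∎

## 3. An identity, and Theorem 1 for $\mathcal R$

Fix $z\in\mathbb C$ and write $[Q]_j=Q^{(j)}(z)/j!$. For $d\ge0$ put
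$$b_k=\Big[\frac{P}{\,\cdot-Z_k}\Big]_d,\qquad B_d(P,z)=\max_k|b_k|.$$

**Lemma 7.** *Let $g$ be the Taylor polynomial of $P$ of order $d$ at $z$. Whenever $P(y)\neq0$,*
$$g(y)\frac{P'(y)}{P(y)}-g'(y)=(y-z)^d\sum_k\frac{Z_k-z}{Z_k-y}\,b_k.\tag{3}$$

*Proof.* Translate so that $z=0$. Let $g_k$ be the Taylor polynomial of $P/(y-Z_k)$ of order $d-1$, with $g_k=0$ if $d=0$. Truncating the product $(y-Z_k)\cdot P/(y-Z_k)$ at order $d$ gives
$$g=(y-Z_k)g_k-Z_kb_ky^d.$$
Divide by $y-Z_k$ and sum over $k$. The identity $\sum_kP/(y-Z_k)=P'$ gives $\sum_kg_k=g'$, and (3) follows. ∎

**Lemma 8.** *Suppose $\deg P=n$, $P(z)\ne0$, and $P$ has more than $d$ zeros in $D(z,r)$. Then, with an absolute constant $C$,*
$$B_d(P,z)\ge n^{-2}(Cr)^{-d-1}|P(z)|.$$

*Proof.* The polynomial $g$ has at most $d$ zeros $w_i$, and $g(z)=P(z)$. On the circle $|y-z|=\tau$ we therefore have
$$|g(y)|\ge|P(z)|\prod_i\Big|1-\frac{\tau}{|w_i-z|}\Big|.$$
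The mean of $\log^-|1-\tau/a|$ over $\tau\in(r,2r)$ is bounded by an absolute constant, uniformly in $a>0$. By Markov's inequality, $|g|\ge C^{-d}|P(z)|$ on the whole circle for a set of radii $\tau\in(r,2r)$ of measure at least $3r/4$.

The radii within $r/(4n)$ of some $|Z_k-z|$ have measure at most $r/2$. Choose $\tau$ in the first set and outside the second. On this circle $|Z_k-z|/|Z_k-y|\le1+8n$. The argument principle and (3) give
$$1\le\Big|\frac1{2\pi i}\oint_{|y-z|=\tau}\Big(\frac{P'}P-\frac{g'}g\Big)dy\Big|\le\frac{(2r)^{d+1}\,9n^2\,B_d(P,z)}{C^{-d}|P(z)|}.\qquad∎$$

*Proof of Theorem 1 for $\mathcal R$.* We first prove (1). Put $d=m-1$ and $\Lambda=m\log(en/m)$. Then $\Lambda\ge\max(m,\log n)$ and $\binom{n-1}{d}\le e^\Lambda$. Also
$$T^{d}P^{[k]}(z)=b_k\Big/\binom{n-1}{d}.$$
For $z\in D(0,R)$ with $P(z)\ne0$, Lemma 8 applies with $r=2R$. Together with Lemma 5 it gives
$$\mathbb E\,|\mathcal R^mP(z)/P(z)|^{-s}\le e^{C\Lambda},$$
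where $C$ depends only on $R$ and the law of $\gamma_1$.

Let $\xi$ be the average of $\log^-|\mathcal R^mP/P|$ over $D(0,R)$. Jensen's inequality and Fubini's theorem give $\mathbb Ee^{s\xi}\le1+e^{C\Lambda}$. By Markov's inequality and Lemma 6, with probability at least $1-e^{-x}$,
$$\int_{D(0,R)}\big|\log|\mathcal R^mP/P|\big|\,d^2z\le C(\Lambda+x).$$
Now (1) follows from
$$(n-m)\int\varphi\,d\nu(\mathcal R^mP)-n\int\varphi\,d\nu(P)=\frac1{2\pi}\int\log\Big|\frac{\mathcal R^mP}{P}\Big|\,\Delta\varphi\,d^2z.$$

If $\nu(P_n)\to\mu$, then for every large integer $R$ the hypothesis of (1) holds for all large $n$. Take $x=2\log n$. Since $m_n=o(n)$ implies $m_n\log(en/m_n)=o(n)$, the Borel–Cantelli lemma gives almost sure vague convergence to $\mu$. The convergence is weak because $\mu$ is a probability measure. ∎

## 4. Potentials

Call a polynomial *normalized* if it has the form $Q(y)=\prod_{k=1}^N\frac{y-Z_k}{1+|Z_k|}$. Such a polynomial satisfies
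$$|Q(y)|\le\max(1,|y|)^N,\qquad\sum_j|[Q]_j|\le\prod_k\frac{1+|z-Z_k|}{1+|Z_k|}\le(1+|z|)^N.\tag{4}$$
Call a sequence $(Q_n)$ *admissible* if each $Q_n$ is normalized, $\deg Q_n/n\to1$, and $\nu(Q_n)\to\mu$.

The function $U$ is subharmonic, with $\Delta U=2\pi\mu$ and $U(y)\le\log^+|y|$. For every disc $D$, the maps $x\mapsto\log\frac{|\cdot-x|}{1+|x|}$ and $x\mapsto\frac1{\cdot-x}$ are bounded and continuous from $\mathbb C$ to $L^1(D)$. Hence every admissible sequence satisfies
$$\frac1n\log|Q_n|\to U,\qquad\frac{Q_n'}{nQ_n}\to G:=\int\frac{d\mu(x)}{\cdot-x}\qquad\text{in }L^1_{\rm loc}.\tag{5}$$

We use two standard facts [H, Theorem 4.1.9]. Let $v_n$ be subharmonic on $\mathbb C$ and locally uniformly bounded above.

* *Compactness.* Either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.
* *Hartogs' lemma.* If $v_n\to v$ in $L^1_{\rm loc}$ with $v$ subharmonic, then $\limsup_n\max_E(v_n-h)\le\max_E(v-h)$ for every compact $E$ and every continuous $h$ on $E$.

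**Lemma 9.** *Let $v_n=\frac1n\log|Q_n|$ for random nonzero polynomials $Q_n$. Let $V$ be a deterministic measurable function, finite almost everywhere. Assume:*

*(i) almost surely, the $v_n$ are locally uniformly bounded above, and every subsequential $L^1_{\rm loc}$ limit is at most $V$ almost everywhere;*

*(ii) for almost every $z$ and every $\delta>0$, almost surely $\liminf_n\max_{D(z,\delta)}v_n\ge V(z)$.*

*Then $v_n\to V$ in $L^1_{\rm loc}$ almost surely.*

*Proof.* By Fubini's theorem, almost surely the inequality in (ii) holds for almost every $z$ and all rational $\delta>0$. Fix such an outcome for which (i) also holds. By compactness, every subsequence has a further subsequence converging to a subharmonic $v$. Hartogs' lemma gives $\max_{D(z,\delta)}v\ge V(z)$. Letting $\delta\to0$ and using upper semicontinuity, we get $v\ge V$ almost everywhere. By (i), $v=V$ almost everywhere. ∎

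## 5. Theorem 1 for $\mathcal C$

Normalize $P=P_n$ and put $v_n=\frac1n\log|\mathcal C^{m_n}P|$. It suffices to check the hypotheses of Lemma 9 with $V=U$, and then take Laplacians. Condition (i) follows from Lemma 6, (5) and the submean inequality.

For (ii), fix $z\ne0$ with $U(z)>-\infty$, and fix $0<\delta<|z|/2$. Constants below may depend on $z$, $\delta$ and $\mu$. Let $z_n$ maximize $|P|$ on $D(z,\delta)$. By (5) and the submean inequality for $U$,
$$\liminf_n\tfrac1n\log|P(z_n)|\ge U(z).\tag{6}$$
Put $M=\max(m_n,\lceil n/\sqrt{\log n}\rceil)$ and $d=2M$. Then $M=o(n)$ and $\frac1n\log M!\to\infty$. Define
$$f(u)=e^{-nu/2}\frac{P(z_ne^u)}{P(z_n)},\qquad c_k(u)=\frac{z_ne^u+Z_k}{z_ne^u-Z_k},\qquad f_k=c_kf.$$
The functions $f$ and $f_k$ are entire, and $2f'=\sum_kf_k$. Write $[x^j]$ for the $j$-th Taylor coefficient at $0$. Since $\frac2n\frac d{du}$ corresponds to $T$,
$$\frac{T^jP^{[k]}(z_n)}{P(z_n)}=j!\Big(\frac2n\Big)^j[x^j]f_k.\tag{7}$$
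By (4), (6) and Cauchy's estimate on the unit circle, all Taylor coefficients of $f$ and $f_k$ have modulus at most $e^{Cn}$.

We claim that
$$H:=\max_k\max_{M\le j\le2M}\big|[x^j]f_k\big|\ge e^{-o(n)}.\tag{8}$$

**The analogue of (3).** For $u\ne0$, the Taylor polynomial of order $d$ of a function $F$, evaluated at $u$, equals $u^{d+1}[x^d]\frac{F(x)}{u-x}$. Let $g$ be this polynomial for $F=f$. Direct computation gives
$$\frac{c_k(u)-c_k(x)}{u-x}=-\frac12\big(c_k(u)+1\big)\big(c_k(x)-1\big)h(x-u),\qquad h(w)=\int_0^1e^{\theta w}\,d\theta.$$
Multiply by $f(x)$, apply $u^{d+1}[x^d]$, and sum over $k$. The Taylor polynomial of $\sum_k f_k=2f'$ of order $d$ is $2g'(u)+u^d\sum_k[x^d]f_k$. We obtain
$$2\Big(g\frac{f'}f-g'\Big)(u)=u^d\sum_k[x^d]f_k-\frac{u^{d+1}}2\sum_k\big(c_k(u)+1\big)\,[x^d]\Big((f_k-f)(x)\,h(x-u)\Big).\tag{9}$$

**Choice of $u$.** With $y=z_ne^u$ we have
$$\frac{f'(u)}{nf(u)}=\frac{yP'(y)}{nP(y)}-\frac12.$$
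As a function of $y$, the right side converges in $L^1_{\rm loc}$ to $yG(y)-\frac12$. This limit does not vanish almost everywhere, since otherwise $\mu=\pi^{-1}\bar\partial G=\frac12\delta_0$. The points $z_n$ stay in a compact subset of $\mathbb C\setminus\{0\}$. So there are $c>0$ and a fixed disc $D$ such that, for large $n$, $|f'/f|\ge cn$ on a subset of $D$ of area at least $c$.

Since $g(0)=1$ and $\deg g\le2M$, factoring $g$ shows that the integrals of $|g'/g|$ and $\log^-|g|$ over $D$ are $O(M)$. The integral of $\sum_k|c_k+1|$ over $D$ is $O(n)$. By Markov's inequality and $M=o(n)$, for large $n$ there is $u\in D\setminus\{0\}$ with
$$\Big|\frac{f'}f(u)-\frac{g'}g(u)\Big|\ge1,\qquad|g(u)|\ge C^{-M},\qquad\sum_k|c_k(u)+1|\le Cn.$$

**Proof of (8).** We have $|[x^i]h(x-u)|\le e^{|u|}/i!$. For $i<M$, the relation $2f'=\sum_k f_k$ gives $|[x^{d-i}](f_k-f)|\le(n+1)H$. For $i\ge M$ we use the bound $e^{Cn}$ on the coefficients. Thus (9) yields
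$$C^{-M}\le C^Mn^2\big(H+e^{Cn}/M!\big).$$
The last term is smaller than every exponential in $n$, so (8) follows.

**Conclusion.** For $j\le2M$ we have $j!(2/n)^j\ge e^{-o(n)}$. By (7), (8) and Lemma 5, there is a deterministic $j=j_n\in[M,2M]$ with
$$\mathbb E\,|\mathcal C^{j+1}P(z_n)/P(z_n)|^{-s}\le e^{o(n)}.$$
Markov's inequality, the Borel–Cantelli lemma and (6) give $\liminf\frac1n\log|\mathcal C^{j+1}P(z_n)|\ge U(z)$ almost surely.

Finally, apply the submean inequality on $D(z_n,\delta)$, and apply Lemma 6 to the $j+1-m_n$ steps after $\mathcal C^{m_n}P$. This gives
$$\tfrac1n\log|\mathcal C^{j+1}P(z_n)|\le\max_{D(z,2\delta)}v_n+O(M/n).$$
Hence (ii) holds, and Theorem 1 is proved. ∎

## 6. The minimax formula

Theorem 3 rests on the following deterministic statement.

**Proposition 10.** *Let $(P_n)$ be admissible and let $d=d_n$ satisfy $d/n\to t\in(0,1)$. If $\mu(\{z\})=0$, then $V_t(z)$ is finite and*
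$$\limsup_n\tfrac1n\log|[P_n]_d|\le V_t(z),\qquad\lim_n\tfrac1n\log B_d(P_n,z)=V_t(z).$$

So the Cauchy bound on an optimal contour is always attained, up to a factor $e^{o(n)}$, once a suitable zero is removed.

### Preliminaries on circles

The mean of $U$ on the circle $|y-a|=r$ is
$$\bar U(a,r)=\int\log\frac{\max(r,|x-a|)}{1+|x|}\,d\mu(x)\ge U(a).$$
It is finite and continuous in $r>0$. By dominated convergence, $\bar U(a,r)/\log r$ tends to $1$ as $r\to\infty$, and to $\mu(\{a\})$ as $r\to0$. Hence, if $\mu(\{z\})=0$,
$$\bar U(z,r)-t\log r\to+\infty\qquad\text{as }r\to0\text{ and as }r\to\infty.\tag{10}$$

Define also
$$k_r(p)=\frac1r\int_r^{2r}\log|\tau-p|\,d\tau,\qquad\lambda(a,r)=\int\big(k_r(|x-a|)-\log(1+|x|)\big)\,d\mu(x).$$
The function $k_r$ is continuous on $[0,\infty)$ and, by scaling, differs from $\log\max(r,p)$ by at most an absolute constant. Also $k_r(p)\to\log p$ as $r\to0$. Using Fatou's lemma for the second statement, we get
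$$\lambda(a,r)\ge\bar U(a,r)-C,\qquad\liminf_{r\to0}\lambda(a,r)\ge U(a).\tag{11}$$

**Lemma 11.** *Let $(P_n)$ be admissible, and fix $a\in\mathbb C$ and $r,\varepsilon>0$. For all large $n$ there is $\tau\in(r,2r)$ such that $|P_n|\ge e^{n(\lambda(a,r)-\varepsilon)}$ on the circle $|y-a|=\tau$, and this circle is at distance at least $n^{-2}$ from the zeros of $P_n$.*

*Proof.* On the circle of radius $\tau$,
$$\frac1n\log|P_n|\ge L_n(\tau):=\frac1n\sum_k\log\frac{\big|\tau-|Z_k-a|\big|}{1+|Z_k|}.$$
The functions $L_n$ are uniformly bounded above on $(r,2r)$. Their means over this interval tend to $\lambda(a,r)$, because the integrand defining $\lambda$ is bounded and continuous in $x$. So the set $\{L_n>\lambda(a,r)-\varepsilon\}$ has measure bounded away from zero for large $n$. The distance condition excludes radii of total measure $O(1/n)$. ∎

**Lemma 12.** *The function $V_t$ is upper semicontinuous, and it is finite wherever $\mu(\{z\})=0$. For $0<\varepsilon<1-t$ and all large $|z|$,*
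$$V_t(z)\ge U(z)-(t+\varepsilon)\log|z|-C.\tag{12}$$

*Proof.* Each $\Gamma$ competes in (2) for an open set of $z$, and on that set the maximum is continuous in $z$. So $V_t$ is upper semicontinuous and less than $+\infty$.

Given a competing $\Gamma$, put $2r=\max_\Gamma|y-z|$. For $r<\tau<2r$, the circle $|y-z|=\tau$ either meets $\Gamma$ or lies in the bounded component of $\mathbb C\setminus\Gamma$ containing $z$. In both cases, using the maximum principle in the second,
$$\max_\Gamma U\ge\inf_{|y-z|=\tau}U(y)\ge\int\log\frac{\big|\tau-|x-z|\big|}{1+|x|}\,d\mu(x).$$
Averaging over $\tau$ gives $\max_\Gamma U\ge\lambda(z,r)$. Therefore
$$V_t(z)\ge\inf_{r>0}\big(\bar U(z,r)-t\log r\big)-C,$$
and finiteness follows from (10).

For $r\le|z|$, the expression in the infimum is at least $U(z)-t\log|z|$. For $r\ge|z|$ we have $\bar U(z,r)\ge\bar U(0,r)-\log2$, so for large $|z|$ the expression is at least $(1-t-\varepsilon)\log|z|-\log 2$. Since $U(z)\le\log|z|$, both cases give (12). ∎

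### Proof of Proposition 10

Put $W(y)=U(y)-t\log|y-z|$.

**Upper bounds.** Apply Cauchy's formula on a fixed $\Gamma$. By (5) and Hartogs' lemma, $\limsup\frac1n\log|[P_n]_d|\le\max_\Gamma W$. Taking the infimum over $\Gamma$ proves the first assertion.

Let $k_n$ attain the maximum defining $B_d(P_n,z)$. The polynomials $(1+|Z_{k_n}|)P_n/(\cdot-Z_{k_n})$ form an admissible sequence. Applying the first assertion to them gives $\limsup\frac1n\log B_d(P_n,z)\le V_t(z)$.

**Lower bound.** Fix $c<V_t(z)$, and let $g$ be the Taylor polynomial of $P_n$ of order $d$ at $z$. We will integrate $(g/P_n)'$ along a path on which $|P_n(y)|\ge e^{nc}|y-z|^d$.

*Step 1: the endpoints.* Let $N=\deg P_n$. By (4), the quantity $(1+|z|)^N|y-z|^d$ bounds $|P_n-g|$ when $|y-z|\le1$, and bounds $|g|$ when $|y-z|\ge1$. By (10) and (11), we can fix $r_0<1/2$ and $r_1>1$ with
$$\lambda(z,r_i)-t\log(2r_i)>\log(1+|z|)+1\qquad(i=0,1).$$
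For large $n$, Lemma 11 gives circles $S_i$ centred at $z$, of radii $\tau_i\in(r_i,2r_i)$, such that
$$|g/P_n-1|\le\tfrac14\ \text{ on }S_0,\qquad|g/P_n|\le\tfrac14\ \text{ on }S_1.\tag{13}$$

*Step 2: a cover by discs.* The set
$$E=\{y:\ r_0\le|y-z|\le2r_1,\ W(y)\ge V_t(z)\}$$
is compact, since $W$ is upper semicontinuous. By (11), for each $a\in E$ there is $r_a\in(0,r_0/4)$ with
$$\lambda(a,r_a)-t\log(|a-z|+2r_a)>c.$$
Cover $E$ by finitely many of the discs $D(a,r_a)$. This cover does not depend on $n$.

For large $n$, Lemma 11 enlarges these discs, each by a factor less than $2$, to closed discs $D_1,\dots,D_p$ such that on every $\partial D_i$
$$|P_n(y)|\ge e^{nc}|y-z|^d,\qquad\min_k|y-Z_k|\ge n^{-2}.\tag{14}$$

*Step 3: the path.* Put $D_{\rm in}=D(z,\tau_0)$ and $D_{\rm out}=\{|y-z|\ge\tau_1\}$. We claim that there is a chain $D_{\rm in},D_{i_1},\dots,D_{i_l},D_{\rm out}$ in which consecutive sets intersect.

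Suppose not, and let $X=D_{\rm in}\cup D_{\rm out}\cup\bigcup_iD_i$. The component $X_0$ of $X$ containing $D_{\rm in}$ is then compact, and $X\setminus X_0$ is closed. The usual grid construction [R, Theorem 13.5] gives a polygonal cycle in $\mathbb C\setminus X$ with winding number $1$ about each point of $X_0$. One of its closed curves, $\Gamma$, has nonzero winding number about $z$. This curve lies between $S_0$ and $S_1$ and avoids $E$. Since $W$ attains its maximum on $\Gamma$, we get $\max_\Gamma W<V_t(z)$. This contradicts (2) and proves the claim.

Take a shortest chain. By minimality, no $D_{i_j}$ is contained in one of its neighbours. No $D_i$ contains $S_0$ or $S_1$, since its radius is less than $r_0/2$. Hence the boundary circles of consecutive sets intersect. Following arcs of the circles $\partial D_{i_j}$, we obtain a path from $S_0$ to $S_1$ on which (14) holds. Its length, and $|y-z|$ along it, are bounded independently of $n$.

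*Step 4: integration.* Identity (3) can be written as
$$\Big(\frac g{P_n}\Big)'(y)=-\frac{(y-z)^d}{P_n(y)}\sum_k\frac{Z_k-z}{Z_k-y}\,b_k.$$
On the path, $|Z_k-z|/|Z_k-y|\le1+n^2|y-z|$. Integrating and using (13) and (14) gives
$$\tfrac12\le Cn^3e^{-nc}B_d(P_n,z).$$
So $\liminf\frac1n\log B_d(P_n,z)\ge c$. Letting $c\uparrow V_t(z)$ completes the proof. ∎

## 7. Proof of Theorem 3

In both parts we first show, by Lemma 9, that the relevant potentials converge to $V_t$ in $L^1_{\rm loc}$ almost surely.

### Potentials in part (a)

Let $F_n$ be the normalized multiple of $\mathcal R^{q_n-1}P_n$. By Theorem 1, $(F_n)$ is almost surely admissible. Put $d=m_n-q_n$ and
$$v_n(z)=\frac1n\log\frac{|(\mathcal RF_n)^{(d)}(z)|}{d!}=\frac1n\log\Big|\sum_k\rho_kb_k\Big|,$$
where the $b_k$ are formed from $F_n$. We have $|\sum\rho_kb_k|\le B_d(F_n,z)\le(1+|z|)^n$. With Proposition 10, this gives condition (i).

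For fixed $z$, Lemma 4 applied conditionally on $F_n$ gives
$$\mathbb P\Big(\Big|\sum_k\rho_kb_k\Big|<\frac{e^{-\sqrt n}}nB_d(F_n,z)\Big)\le Ce^{-s\sqrt n}.$$
By the Borel–Cantelli lemma and Proposition 10, $v_n(z)\to V_t(z)$ almost surely whenever $\mu(\{z\})=0$. This gives condition (ii).

### Potentials in part (b)

Normalize $P_n$, write $m=m_n$, and put $v_n=\frac1n\log|P_n^{(m)}/m!|$. The sequence $(P_n)$ is almost surely admissible, so (4) and Proposition 10 give condition (i).

For (ii), fix $z$ with $\mu(\{z\})=0$ and $0<\delta<1$. Proposition 10 provides one zero whose removal gives a large coefficient. We show that there are many such zeros, and then use exchangeability. By (4), for any polynomial $F$ and any normalized $Q$ of degree at most $\ell\le j$,
$$|[FQ]_j|\le(1+|z|)^\ell\max_{j-\ell\le i\le j}|[F]_i|.\tag{15}$$

Let $\ell=\lceil n^{2/3}\rceil$ and $N=n+\ell$. For $k\le N$, let $F_k$ be the normalized polynomial with zeros $X_i$, $i\le N$, $i\ne k$. Put
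$$H_k=\max_{m+\ell\le j\le m+2\ell}|[F_k]_j|.$$
Let $H_*$ be the $\ell$-th largest of $H_1,\dots,H_N$, counted with multiplicity.

*The value $H_*$ is large.* Choose a set $I$ of $\ell$ indices such that $H_k\le H_*$ for $k\notin I$. Let $\tilde P_n$ be the normalized polynomial with zeros $X_1,\dots,X_N$ and one extra copy of $X_k$ for each $k\in I$. It has only $2\ell$ more zeros than $P_n$, so $(\tilde P_n)$ is admissible whenever $(P_n)$ is.

Remove any one zero of $\tilde P_n$ and renormalize. The result has the form $F_iQ$ with $i\notin I$ and $Q$ normalized of degree $\ell$:

* If the removed zero is $X_k$ with $k\notin I$, take $i=k$.
* If it is a copy of $X_k$ with $k\in I$, then all of $X_1,\dots,X_N$ remain, and any $i\notin I$ will do.

Renormalizing multiplies by $1+|X_k|\ge1$. So (15) gives $B_{m+2\ell}(\tilde P_n,z)\le(1+|z|)^\ell H_*$. Proposition 10 is deterministic, so it applies to each outcome and yields
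$$\liminf_n\tfrac1n\log H_*\ge V_t(z)\qquad\text{almost surely.}\tag{16}$$

*Transfer to $P_n$.* The random set $J=\{k\le N:H_k\ge H_*\}$ has at least $\ell$ elements, and its law is invariant under permutations of $\{1,\dots,N\}$. Hence
$$\mathbb P\big(J\cap\{n+1,\dots,N\}=\emptyset\big)\le(1-\ell/N)^\ell\le e^{-\ell^2/N}.$$
This is summable in $n$. So almost surely, for all large $n$, some $k>n$ belongs to $J$. For this $k$ we have $F_k=P_nQ$ with $Q$ normalized of degree $\ell-1$, and (15) gives
$$H_*\le H_k\le(1+|z|)^\ell\max_{0\le i\le2\ell}|[P_n]_{m+i}|.$$
Since $[P_n^{(m)}/m!]_i=\binom{m+i}i[P_n]_{m+i}$, Cauchy's estimate gives
$$H_*\le(1+|z|)^\ell\,\delta^{-2\ell}\max_{D(z,\delta)}\frac{|P_n^{(m)}|}{m!}.$$
As $\ell=o(n)$, this and (16) prove condition (ii).

### No mass escapes

In both parts, $v_n\to V_t$ in $L^1_{\rm loc}$ almost surely. In particular, $V_t$ is locally integrable and agrees almost everywhere with a subharmonic function $v$.

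The measures $\frac1{2\pi}\Delta v_n$ are $(1-m_n/n)$ times the empirical measures in the theorem. They converge vaguely to $\frac1{2\pi}\Delta v$, which therefore has mass at most $1-t$.

By Jensen's formula, this mass is the limit, as $r\to\infty$, of the mean of $v$ on $|z|=r$ divided by $\log r$. By (12) and $\bar U(0,r)/\log r\to1$, the limit is at least $1-t-\varepsilon$ for every $\varepsilon>0$. So $\mu_t$ is a probability measure, and the vague convergence is weak. ∎

## 8. Proof of Proposition 2

Both operators preserve the property that all zeros lie in $D(0,R)$ [GNV, proofs of Lemmas 1 and 2]. So convergence in probability to $\mu$ implies convergence of the expected mean and the expected variance of the zeros.

**Part 1.** Let $P$ have degree $N\ge2$, and let $a$ and $\sigma^2(P)$ be the mean and variance of $\nu(P)$. The zeros of $\mathcal RP$, shifted by $-a$, are the eigenvalues of the compression of $\operatorname{diag}(Z_k-a)$ to the orthogonal complement of the unit vector $(\sqrt{\rho_k})_k$ [GNV, Section 2.1]. By Schur's inequality, the sum of their squared moduli is at most the squared Frobenius norm of this compression. Thus
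$$(N-1)\sigma^2(\mathcal RP)\le\sum_k|Z_k-a|^2-2\sum_k\rho_k|Z_k-a|^2+\Big|\sum_k\rho_k(Z_k-a)\Big|^2.$$
Since $\sum_k(Z_k-a)=0$, the last term has expectation
$$N\big(\mathbb E\rho_1^2-\mathbb E\rho_1\rho_2\big)\sigma^2(P)\le\kappa_N\sigma^2(P),\qquad\kappa_N=\mathbb E\sum_k\rho_k^2.$$
Here $\kappa_N\le1$, and $\kappa_N\to0$ by the law of large numbers and bounded convergence. Therefore
$$\mathbb E\sigma^2(\mathcal RP)\le\Big(1-\frac{1-\kappa_N}{N-1}\Big)\sigma^2(P).$$
Iterating, we get for large $n$
$$\mathbb E\sigma^2(\mathcal R^{m_n}P_n)\le\Big(1-\frac1{2n}\Big)^{\min(m_n,\lfloor n/2\rfloor)}\sigma^2(P_n).$$
Both $\mathbb E\sigma^2(\mathcal R^{m_n}P_n)$ and $\sigma^2(P_n)$ tend to the variance of $\mu$, which is positive. Hence $m_n=o(n)$.

**Part 2.** The operator $\mathcal C$ preserves the leading coefficient, and $\mathbb E\,\mathcal CP=\frac2nzP'-P$. Comparing coefficients of $z^{n-1}$ shows that each step multiplies the expected mean of the zeros by $1-2/n$. Since $\int z\,d\mu\neq0$, we must have $(1-2/n)^{m_n}\to1$, so $m_n=o(n)$. ∎
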